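\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath}
\newcommand{\lv}{\hat{\bf l}}
\newcommand{\zv}{\hat{\bf z}}
\newcommand{\uv}{\hat{\bf u}}
\newcommand{\ev}{\hat{\bf e}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\begin{document}

\title{Axial anomaly in $^3$He-A: Arrest of the counterflow instability and persistent currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The helical instability of counterflow in superfluid $^3$He-A is the counterpart of the generation of a hypermagnetic field by chiral fermions. At low temperature it occurs for any velocity, and it has been expected to end either in a helix of small opening angle or in the collapse of the flow. We treat the problem at finite amplitude, within London hydrodynamics in zero magnetic field, and find a third outcome. The anomaly transfers momentum only along the orbital vector $\lv$, so the transfer stops when $\lv$ is perpendicular to the flow. In the low-temperature limit a texture which varies along the flow cannot pass this orientation. The anomaly also yields an identity for three-dimensional textures, from which we obtain an algebraic criterion, valid at any temperature, for the nonlinear stability of a helix. It shows that twisted textures carry persistent currents where the uniform flow is unstable. Under explicit conditions on the coefficients and on the cell, almost every sufficiently weak perturbation of the uniform flow evolves into such a texture. The fraction of the counterflow which is lost is proportional to the running coupling constant of the effective electrodynamics.
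\end{abstract}

\maketitle

\section{Introduction}

\subsection{Counterflow instability and magnetogenesis}

The quasiparticles near the two gap nodes of $^3$He-A are Weyl fermions, on which the orbital vector acts as a vector potential ${\bf A}=p_F\lv$. A counterflow ${\bf w}={\bf v}_s-{\bf v}_n$ gives them the chemical potentials $\mu_R=-\mu_L=-p_F\lv\cdot{\bf w}$. Volovik \cite{Volovik} showed that, to second order in a deviation $\delta\lv(z)$ from the direction of the flow, the liquid has the energy of a Maxwell--Chern-Simons field with a small mass (see also \cite{KVV}). The helical instability of the flow \cite{BHM,CrossLiu} is therefore the one by which Joyce and Shaposhnikov \cite{JS} generate primordial magnetic fields. It occurs at any velocity if
\begin{equation}
\frac{T}{\Delta_0}\ln^{1/2}\frac{\Delta_0^2}{T^2}<\frac{3}{2\pi}~,
\label{onset}
\end{equation}
where $\Delta_0$ is the gap amplitude.

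This correspondence describes the onset. For the later stage Ref.~\cite{Volovik} names two possibilities: a helix of small opening angle, and a complete collapse of the counterflow. The second was observed in the rotating cryostat \cite{Ruutu}. In a relativistic plasma the chiral charge is likewise exhausted, while the field moves to ever longer wavelengths \cite{BFR,HKY}.

The nonlinear theory of flow in $^3$He-A has dealt mostly with temperatures of order $T_c$. Helices exist near the threshold of the instability \cite{KLM,Fetter,LVM}, a magnetic field along the flow can support wide-angle helices \cite{FW}, and there are time-dependent dissipative states \cite{HookHall}. Kopu, H\"anninen and Thuneberg \cite{KHT} computed the stability of helices in a transverse field well below $T_c$. Their calculation is one-dimensional, and they noted that a proof of stability against other perturbations is missing.

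\subsection{Beyond the quadratic approximation}

We follow the instability to its end in the low-temperature region described by Eq.~(\ref{onset}). There are three results.

(i) In the low-temperature limit, a texture $\lv(z,t)$ which starts in the hemisphere around the direction of the flow stays there. No phase slips occur, and a fixed part of the energy can never be released (Sec.~\ref{anomaly}).

(ii) At any temperature, three algebraic inequalities guarantee that a helix has the least energy among all three-dimensional textures with the same windings whose tilt stays in a finite interval. This gives persistent currents in a regime where no uniform flow is stable. It also gives the missing three-dimensional proof for the helices near threshold in zero field (Sec.~\ref{persistent}).

(iii) Under the conditions of Sec.~\ref{final}, a generic weak perturbation of the uniform flow develops into a static twist with $\lv$ almost perpendicular to the flow. Only a fraction of order $1/\ln(\Delta_0/T)$ of the counterflow is lost.

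\section{AXIAL ANOMALY at FINITE AMPLITUDE}
\label{anomaly}

\subsection{London energy and orbital dynamics}

We take the normal component at rest and use a periodic cell $L_\perp\times L_\perp\times L$, with the flow along $z$. Angular brackets denote the average over the cell. In our units $\hbar/2m_3=1$, and the superfluid density is $1$ across $\lv$ and $\rho_\parallel=1-\rho_0$ along it. With
\begin{equation}
\sigma=\nabla\cdot\lv~,\qquad \tau=\lv\cdot\nabla\times\lv~,\qquad {\bf b}=(\lv\cdot\nabla)\lv
\end{equation}
and ${\bf v}\equiv{\bf v}_s$, the London energy $F=\int f\,d^3r$ has the density \cite{Cross,VW,KHT}
\begin{equation}
f=\tfrac12{\bf v}^2-\tfrac12\rho_0(\lv\cdot{\bf v})^2+C\,{\bf v}\cdot\nabla\times\lv-C_0(\lv\cdot{\bf v})\tau+\tfrac12\left(K_s\sigma^2+K_t\tau^2+K_b{\bf b}^2\right).
\label{f}
\end{equation}
The signs are those of Ref.~\cite{KHT}. This form holds when the spin-orbit coupling is negligible. It also holds, with larger $K$'s, when the spin vector is locked to $\lv$. We assume $0\le\rho_0<1$, $C_0\ge0$, $K_s,K_t>0$ and $K_b>C_0^2$.

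The Mermin-Ho relation \cite{MH}, $\partial_iv_k-\partial_kv_i=\lv\cdot(\partial_i\lv\times\partial_k\lv)$, gives
\begin{equation}
2\,\lv\cdot\nabla\times{\bf v}=\sigma^2+\tau^2+{\bf b}^2-|\nabla\lv|^2=\nabla\cdot(\sigma\lv-{\bf b})~.
\label{null}
\end{equation}
Thus the term with $C$ integrates to zero, and we are free to choose $C$ as we like.

At low $T$ one has \cite{Volovik,Cross}
\begin{equation}
\rho_0\simeq\pi^2\frac{m^*}{m_3}\frac{T^2}{\Delta_0^2}~,\qquad
K_b\simeq\frac{m_3}{m^*}\ln\frac{\Delta_0^2}{T^2}~,\qquad C_0=1+O(T^2/\Delta_0^2)~,
\label{lowT}
\end{equation}
where $m^*$ is the effective mass. The coefficients $K_s$ and $K_t$ tend to constants. For a weakly interacting gas these are $1/4$ and $5/12$, or $5/4$ and $17/12$ with locked spins. The last relation in Eq.~(\ref{lowT}) says that the anomaly parameter equals the density of the liquid, up to a correction of order $(\Delta_0/v_Fp_F)^2$ which vanishes in weak coupling. We shall use the combinations
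\begin{equation}
\epsilon=\rho_0+|1-C_0|~,\qquad \kappa=K_b-2K_t-C_0^2~,\qquad \kappa_0=K_b-2K_t-1~.
\end{equation}
By the low-temperature limit we mean $\epsilon=0$: powers of $T$ are dropped and the logarithm is kept.

Let us write
\begin{equation}
\lv=s\,\uv+c\,\zv~,\qquad \uv=(\sin\alpha,\cos\alpha,0)~,\qquad c=\sin\theta~,\quad s=\cos\theta~.
\end{equation}
As long as $\lv$ avoids $-\zv$, the Mermin-Ho relation is solved by
\begin{equation}
{\bf v}=w_0\zv+\nabla\varphi-(1-c)\nabla\alpha~,
\label{v}
\end{equation}
with periodic $\varphi$. Here $w_0>0$ is the counterflow in the uniform state $\lv=\zv$. It can change only in a phase slip, in which $\lv$ passes through $-\zv$ \cite{AT}. The texture relaxes by orbital viscosity \cite{CA,VW}, while the mass current stays free of divergence. Absorbing the viscosity in the unit of time, we have
\begin{equation}
\partial_t\lv=-\left(\frac{\delta F}{\delta\lv}\right)_{\!\perp}~,\qquad \frac{\delta F}{\delta\varphi}=0~.
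\label{dyn}
\end{equation}
All our results are statements about Eqs.~(\ref{f}) and (\ref{dyn}). Those of Sec.~\ref{persistent} use only the energy.

\subsection{Nonlinear Chern-Simons charge}

Let $\epsilon=0$ and consider planar textures, which depend only on $z$ and $t$. Then $\tau=s^2\partial_z\alpha$, and the current along $z$ is
\[
j=v_z-c\tau=w_0+\partial_z\varphi-(1-c^3)\partial_z\alpha~.
\]
By Eq.~(\ref{dyn}) it is independent of $z$, so that
\begin{equation}
w_0=j+\av{(1-c^3)\,\partial_z\alpha}~.
\label{CS}
\end{equation}
For a small tilt the last term is $\frac32\langle\delta\lv\cdot\nabla\times\delta\lv\rangle$, the Chern-Simons charge of the texture. At any amplitude the time derivative of Eq.~(\ref{CS}) is
\begin{equation}
\frac{dj}{dt}=-3\av{\hat l_z\;\partial_t\lv\cdot\nabla\times\lv}~,
\label{ABJ}
\end{equation}
which is the anomaly equation for momentum \cite{Volovik}.

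Choosing $C=0$ and eliminating $v_z$ in favour of $j$, we obtain
\begin{gather}
2\av f=j^2+\av{K(\theta)(\partial_z\theta)^2+G(c)(\partial_z\alpha)^2}~,
\label{planar}\\
K=K_ss^2+K_bc^2~,\qquad G=s^2\left[K_ts^2+(K_b-s^2)c^2\right].\nonumber
\end{gather}

\subsection{Absence of phase slips}

{\em Let $\epsilon=0$. If a smooth planar texture has $\hat l_z>0$ everywhere at $t=0$, the same is true at all later times. If also $\kappa_0\ge0$, then at all times}
\begin{equation}
2\av f\ \ge\ j^2+K_t(w_0-j)^2\ \ge\ \frac{K_t}{1+K_t}\,w_0^2~.
\label{floor}
\end{equation}

The solution stays smooth while $\hat l_z>0$ (see the Appendix). Variation of Eq.~(\ref{planar}), with $j$ from Eq.~(\ref{CS}), gives
\begin{equation}
\partial_t\theta=K\partial_z^2\theta+\tfrac12\frac{dK}{d\theta}(\partial_z\theta)^2-s\left[3c^2j\,\partial_z\alpha+\tfrac12G'(c)(\partial_z\alpha)^2\right].
\label{theta}
\end{equation}
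Since $G$ is an even polynomial, the square bracket contains the factor $c$. Where $|\theta|\le\pi/4$ one has $|\partial_z\alpha|\le\sqrt2\,|\partial_z\lv|$. There the last term is therefore bounded by $B|\theta|$ on any finite time interval, with some constant $B$. At a minimum of $\theta$ over $z$ the first term on the right is nonnegative and the second vanishes. Hence the minimum obeys $\dot\theta_{\min}\ge-B\theta_{\min}$ for almost all times at which $0<\theta_{\min}\le\pi/4$, and it cannot reach zero.

For $\kappa_0\ge0$ we have $K_b-s^2\ge2K_t$, and so
\[
G\ge K_t(1-c^4)\ge K_t(1-c^3)^2~,\qquad 0\le c\le1~.
\]
The Schwarz inequality and Eq.~(\ref{CS}) now give the first bound in Eq.~(\ref{floor}). Minimization over $j$ gives the second.

The bound does not depend on $L$, so the texture cannot shed its energy by moving to long wavelengths. The anomaly is essential here. For $\rho_0=0$ and general $C_0$, the factor $3c^2$ in Eq.~(\ref{theta}) becomes $1-C_0+3C_0c^2$, which vanishes on the equator $c=0$ only for $C_0=1$. This is the same cancellation as that between the Magnus and spectral-flow forces on a continuous vortex \cite{Bevan}.

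\subsection{Conical helices}

We return to general coefficients. A helix with wave number $q>0$ has constant $c$, $\alpha=qz+{\rm const}$, and ${\bf v}=v\zv$ with $v=w+cq$ and $w=w_0-q$. Its energy density is
\begin{align}
E(c)&=\tfrac12(1-\rho_0c^2)v^2-C_0qcs^2v+\tfrac12q^2s^2(K_ts^2+K_bc^2)\nonumber\\
&=E_0(c)+(1-C_0)qcs^2v-\tfrac12\rho_0c^2v^2~,
\label{E}\\
E_0(c)&=\tfrac12w^2+wqc^3+\tfrac12q^2\left[K_t+\kappa_0c^2-(K_b-K_t-2)c^4\right].
\label{E0}
\end{align}
The equations for $\alpha$ and $\varphi$ hold identically on a helix, since the corresponding fluxes are independent of $z$. Thus helices are exact solutions of Eq.~(\ref{dyn}), with
\begin{equation}
\dot c=-(1-c^2)E'(c)~.
\label{ode}
\end{equation}
A small tilt grows at the rate
\begin{equation}
\lambda(q)=E'(1)=K_bq_0^2-\rho_0w_0^2-K_b(q-q_0)^2~,\qquad q_0=\frac{2C_0+\rho_\parallel}{2K_b}\,w_0~.
\label{rate}
\end{equation}
The inequality $\lambda(q_0)>0$ is the criterion of Ref.~\cite{BHM}. With the coefficients (\ref{lowT}) it becomes Eq.~(\ref{onset}).

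As the logarithm grows, one reaches the region
\begin{equation}
K_b\ge2K_t+2~.
\label{large}
\end{equation}
There $E_0$ is a strictly concave function of $c^3$ for $0<c<1$, so it has no local minimum in that interval. In the low-temperature limit, no helix with opening angle between $0$ and $\pi/2$ is then stable. Together with Eq.~(\ref{floor}), this excludes both of the expected outcomes for planar textures.

\section{PERSISTENT CURRENT in TWISTED TEXTURE}
\label{persistent}

\subsection{Anomaly identity in three dimensions}

Now let the texture depend on all coordinates. Suppose that $\lv$ avoids $\pm\zv$ and has the same windings as a helix:
\begin{equation}
{\bf v}=\nabla\Phi+c\nabla\alpha~,\qquad \Phi-wz~~\text{and}~~\alpha-qz~~\text{periodic}.
\label{class}
\end{equation}
We use components in the right-handed frame $\ev_1=\partial\lv/\partial\theta$, $\ev_2=\partial\uv/\partial\alpha$, $\lv$. Direct differentiation gives
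\begin{equation}
\begin{gathered}
\tau=s^2\partial_z\alpha-sc\,\uv\cdot\nabla\alpha-\ev_2\cdot\nabla\theta~,\qquad
b_2=sc\,\partial_z\alpha+s^2\,\uv\cdot\nabla\alpha~,\\
\sigma=\ev_1\cdot\nabla\theta+s\,\ev_2\cdot\nabla\alpha~,\qquad
\nabla\cdot\ev_2=-\uv\cdot\nabla\alpha~.
\end{gathered}
\label{frame}
\end{equation}
Let $j$ be a constant, and let $Y(c)$ be any solution of the inhomogeneous Legendre equation
\begin{equation}
\left[(1-c^2)Y'\right]'+2Y=3jc~.
\label{Legendre}
\end{equation}
Define
\begin{equation}
h=jc^3+s^2(Y-cY')~,\qquad g=-s\left[cY+s^2(Y'+j)\right].
\end{equation}
Equation (\ref{Legendre}) implies $dh/dc=0$ and $dg/d\theta=Y$. Comparing the coefficients of $\partial_z\alpha$, $\uv\cdot\nabla\alpha$ and $\ev_2\cdot\nabla\theta$, one then finds
\begin{equation}
jv_z+Y\tau-s(Y'+j)b_2=j\,\partial_z\Phi+h\,\partial_z\alpha-\nabla\cdot(g\,\ev_2)~.
\label{identity}
\end{equation}
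The average of the left-hand side is thus $jw+hq$ for every texture of the class (\ref{class}). This is the three-dimensional form of the balance (\ref{CS}); the source in Eq.~(\ref{Legendre}) comes from the same cubic charge $c^3$.

\subsection{Stability criterion}
\label{criterion}

We subtract the invariant (\ref{identity}) from the energy and complete the squares, as in the classical method of null Lagrangians \cite{GH}. We keep $C$ free and put
\begin{equation}
\begin{gathered}
D=C-C_0~,\qquad \tilde K_t=K_t-D^2/\rho_\parallel~,\qquad \tilde K_b=K_b-C^2~,\\
P(c)=Y-Djc/\rho_\parallel~,\qquad S(c)=Y'+(1-C)j~.
\end{gathered}
\label{defs}
\end{equation}
Since $v_z=cv_l+sv_1$ and ${\bf v}\cdot\nabla\times\lv=v_l\tau+v_2b_1-v_1b_2$, we have at each point
\begin{equation}
2f-2\left[jv_z+Y\tau-s(Y'+j)b_2\right]=\Sigma-U(c)~,
\label{squares}
\end{equation}
where
\begin{align}
\Sigma={}&\frac{(\rho_\parallel v_l+D\tau-jc)^2}{\rho_\parallel}+(v_1-Cb_2-js)^2+(v_2+Cb_1)^2\nonumber\\
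&+K_s\sigma^2+\tilde K_bb_1^2+\frac{(\tilde K_t\tau-P)^2}{\tilde K_t}+\frac{(\tilde K_bb_2+sS)^2}{\tilde K_b}~,\\
U(c)={}&j^2+\frac{\rho_0}{\rho_\parallel}j^2c^2+\frac{P^2}{\tilde K_t}+\frac{s^2S^2}{\tilde K_b}~.
\label{U}
\end{align}

Take a static helix, $E'(c_*)=0$ with $|c_*|<1$. On it $v_l=cv$, $v_1=sv$, $\tau=s^2q$, $b_2=scq$ and $v_2=b_1=\sigma=0$. Four constants are at our disposal: $C$, $j$, $Y(c_*)$ and $Y'(c_*)$. We fix them by
\begin{equation}
C=C_0s^2+\rho_0\frac{cv}{q}~,\quad j=v-Ccq~,\quad P=\tilde K_ts^2q~,\quad S=-\tilde K_bcq\qquad(c=c_*)~.
\label{choice}
\end{equation}
Then every square in $\Sigma$ vanishes on the helix, and $j=\partial E/\partial w$ is its current. Averaging Eq.~(\ref{squares}), we obtain for any texture of the class (\ref{class}) the exact formula
\begin{equation}
2\av f-2E(c_*)=\av{\Sigma}+\av{U(c_*)-U(c)}~.
\label{exact}
\end{equation}

For helices with $c$ near $c_*$ the left-hand side and $\Sigma$ are both of second order in $c-c_*$, so $U'(c_*)=0$. To find the second derivative we use $s^2Y'''-4cY''=3j$, which follows from Eq.~(\ref{Legendre}). It gives $\frac12(s^2S^2)''=s^2Y''^2+3jS-S^2$. With Eq.~(\ref{choice}) we arrive at
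\begin{equation}
\Gamma\equiv-\tfrac12U''(c_*)=3jcq+\tilde K_bc^2q^2-\frac{\rho_0}{\rho_\parallel}j^2-\frac{P'^2}{\tilde K_t}-qZ-\frac{Z^2}{s^2\tilde K_b}~.
\label{Gamma}
\end{equation}
Here $Z=s^2Y''=3jc-2Y+2cY'$ and $P'=Y'-Dj/\rho_\parallel$, and everything is taken at $c_*$. Thus $\Gamma$ is an algebraic function of the parameters of the helix.

{\em Suppose that}
\begin{equation}
\tilde K_t>0~,\qquad\tilde K_b>0~,\qquad\Gamma>0~.
\label{stable}
\end{equation}
{\em Then there is an open interval $I$ around $c_*$, independent of the size of the cell, such that the helix has the least energy among all textures (\ref{class}) with $\hat l_z\in I$. The minimizer is unique up to constant shifts of $\alpha$ and $\Phi$, and these shifts are the only zero modes of the second variation.}

Indeed, choose $I$ so that $U(c)<U(c_*)$ in it for $c\ne c_*$. Both terms on the right of Eq.~(\ref{exact}) are then nonnegative. If both vanish, $c\equiv c_*$, and $\sigma,\tau,b_2,{\bf v}$ have their values on the helix. For constant $\theta$, Eq.~(\ref{frame}) shows that $\tau,\sigma,b_2$ are the three components of $s\nabla\alpha$. Hence $\nabla\alpha=q\zv$ and $\nabla\Phi=w\zv$. The second-order part of Eq.~(\ref{exact}) is $\Gamma\langle(\delta c)^2\rangle$ plus the linearized squares, so the same argument identifies the zero modes.

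No restriction has been placed on the gradients, or on the size of the deviations of $\alpha$ and $\Phi$. The current can decay only if $\lv$ is tilted somewhere by a finite angle.

\subsection{Twist with counterflow}
\label{twist}

(i) Let $\epsilon=0$. By Eq.~(\ref{E0}) the pure twist
\begin{equation}
\lv=(\sin qz,\cos qz,0)~,\qquad{\bf v}=w\zv
\label{puretwist}
\end{equation}
is static for every $w$. Equation (\ref{choice}) gives $C=1$, $j=w$, $Y=K_tq$, $Y'=P'=0$ and $Z=-2K_tq$, so that
\begin{equation}
\Gamma=\frac{2K_t\,\kappa}{K_b-C_0^2}\,q^2~.
\label{Gtwist}
\end{equation}
The velocity has dropped out. {\em For $K_b>2K_t+1$ the twist is stable in three dimensions for any counterflow along its axis.} The threshold is sharp: for $\kappa_0<0$ a uniform tilt lowers the energy (\ref{E0}).

(ii) At any temperature the twist with $w=0$ is static. Now $C=C_0$ and $j=0$, and Eq.~(\ref{Gtwist}) holds again. If $\kappa>0$, then $E''(0)=[\kappa+(1-C_0)^2]q^2>0$. The static solution therefore continues to small $w/q$, and the strict inequalities (\ref{stable}) persist. To first order its current is $j=\kappa w/[\kappa+(1-C_0)^2]$. The energy contains no length scale, so $w$ and $q$ can be multiplied by a common factor. Thus {\em London theory has stable states with any current whenever}
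\begin{equation}
K_b>2K_t+C_0^2~,
\label{anyT}
\end{equation}
{\em whether or not the uniform flow is stable.} For $C_0=0$ this reduces to the condition known from the one-dimensional theory of twisted nematics \cite{Leslie,Thurston}.

(iii) We shall need a version of (i) for $\epsilon\ne0$ which is uniform in $K_b$. Assume Eq.~(\ref{large}), so that $\kappa_0\ge K_b/(2K_t+2)\ge1$. Put $q=1$ and $R=1+|w|$, and let $\eta=\epsilon R^2$ be small. The constants in the following estimates depend only on $K_t$.

Equations (\ref{E}) and (\ref{E0}) give
\[
E'(0)=(1-C_0)w~,\qquad E''=\kappa_0+6wc-6(K_b-K_t-2)c^2+O(\eta)~.
\]
Hence $E''\ge\kappa_0/2$ for $|c|\le\beta/R$, with some $\beta>0$. This interval contains exactly one static helix, and
\begin{equation}
K_bc_*=O(\epsilon R)~.
\label{cstar}
\end{equation}
From Eqs.~(\ref{defs}) and (\ref{choice}) we get in turn
\[
D=O(\epsilon\eta)~,\quad 1-C=O(\epsilon)~,\quad j=w+(1-C)c_*~,\quad jc_*=O(\eta)~,
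\]
\[
Y=K_t+O(\eta)~,\quad Y',P'=O(\epsilon R)~,\quad Z=-2K_t+O(\eta)~.
\]
Therefore $\Gamma=2K_t\kappa_0/(K_b-1)+O(\eta)$, where the first term is at least $2K_t/(2K_t+1)$. The criterion (\ref{stable}) holds for small $\eta$. At low $T$ this allows ratios $|w|/q$ up to a constant times $\Delta_0/T$.

(iv) The logarithm need not be large. Let $\epsilon=0$ and $1<K_b<2K_t+1$. For $w/q\to\infty$, Eq.~(\ref{E0}) has a stationary point $c_*\simeq-\kappa_0q/3w$. At this point $C\to1$, $Y\to K_tq$, $Y',P'\to0$ and $Z\to-(K_b-1)q$. Then $\Gamma\to-\kappa_0q^2>0$, so a fast flow stabilizes a slightly tilted twist.

\subsection{Helices near threshold}

The criterion also covers the small-angle helices of Refs.~\cite{KLM,Fetter}. Consider static helices with $q=q_0$ and $s\to0$. The condition $E'(c_*)=0$ requires $\rho_0w_0^2=K_bq^2+O(s^2)$. Up to terms $O(s^2)$, Eq.~(\ref{choice}) gives
\[
j=\rho_\parallel w_0~,\quad D=\tfrac12\rho_\parallel~,\quad\tilde K_bq=Cj~,\quad Y=\tfrac12j~,\quad Y'=-j~,\quad P'=-\tfrac32j~,\quad Z=0~.
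\]
Equations (\ref{E}) and (\ref{Gamma}) then have the limits
\begin{equation}
E''(c_*)\to q\,(4\tilde K_tq-3j)~,\qquad\Gamma\to\frac{3j}{4\tilde K_t}\,(4\tilde K_tq-3j)~.
\end{equation}
If the first limit is positive, all three inequalities (\ref{stable}) follow. Near threshold such a helix is thus stable in three dimensions as soon as it is strictly stable against a change of its opening angle. This answers the question raised in Ref.~\cite{KHT} for these helices in zero field.

\section{FINAL STATE of MAGNETOGENESIS}
\label{final}

\subsection{Residual counterflow}

It remains to show that the instability leads to the twist. We assume Eq.~(\ref{large}) and
\begin{equation}
\epsilon K_b^2\le\epsilon_*~,
\label{small}
\end{equation}
where $\epsilon_*>0$ is a small constant which depends only on $K_s$ and $K_t$, locally uniformly. By Eq.~(\ref{lowT}) both conditions hold at low enough $T$. Let $q$ be the multiple of $2\pi/L$ nearest to $q_0$. We suppose that it is unique, and that the cell is long enough for $K_b(q-q_0)^2\le q_0^2/20$. Finally, we assume one of the following:

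(a) $K_s+K_t>1$, with $L_\perp$ arbitrary;

(b) $L_\perp\le\pi\sqrt{K_t}/(2q_0)$;

(c) the initial perturbation is planar, as in Ref.~\cite{Volovik}.

We describe the texture by the stereographic variable ${\bf a}=2\lv_\perp/(1+\hat l_z)$, which equals $\delta\lv$ to first order.

{\em Let ${\bf a}_0({\bf r})$ be any smooth field with a nonzero projection on the helices of wave number $q$. For all sufficiently small $\xi>0$, the solution of Eq.~(\ref{dyn}) which starts from $\xi{\bf a}_0$ exists for all times. It converges to the stable helix of Sec.~\ref{twist}(iii), with}
\begin{equation}
\hat l_z=O(\epsilon)~,\qquad j=w_0-q+O(\epsilon^2w_0)~.
\label{end}
\end{equation}

In a long cell $q\to q_0$. To logarithmic accuracy the converted fraction of the counterflow is therefore
\begin{equation}
\frac{w_0-j}{w_0}\simeq\frac{3}{2K_b}\simeq\frac{m^*}{m_3}\,\frac{\gamma^2}{8\pi^2}~,
\label{fraction}
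\end{equation}
where $\gamma^{-2}=(12\pi^2)^{-1}\ln(\Delta_0^2/T^2)$ defines the running coupling of Ref.~\cite{Volovik}. We prove the statement in three steps.

\subsection{Fastest mode}

To second order in ${\bf a}$,
\[
{\bf v}=w_0\zv+\nabla\varphi+\tfrac12(a_x\nabla a_y-a_y\nabla a_x)~,\qquad \tau=(\nabla\times{\bf a})_z+{\bf a}\cdot\nabla\times{\bf a}~.
\]
The quadratic part of $2\av f$ is the average of
\begin{align}
&(\nabla\varphi)^2-\rho_0(\partial_z\varphi)^2-2\rho_0w_0\,{\bf a}\cdot\nabla\varphi-2C_0\,\partial_z\varphi\,(\nabla\times{\bf a})_z+\rho_0w_0^2{\bf a}^2\nonumber\\
&-2K_bq_0\,{\bf a}\cdot\nabla\times{\bf a}+K_s(\nabla\cdot{\bf a})^2+K_t(\nabla\times{\bf a})_z^2+K_b(\partial_z{\bf a})^2~.
\end{align}
For a mode $e^{i(px+kz)}$ we eliminate $\varphi$ and obtain $\partial_t{\bf a}=-{\cal H}{\bf a}$, where
\begin{gather}
{\cal H}+\lambda(q)=K_b\left[(|k|-q_0)^2-(q-q_0)^2\right]+2K_bq_0(|k|-k\sigma_y)+p^2W~,
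\label{H}\\
{\bf a}^\dagger W{\bf a}=K_s|a_x|^2+K_t|a_y|^2-\frac{|C_0ka_y-i\rho_0w_0a_x|^2}{p^2+\rho_\parallel k^2}~,\nonumber
\end{gather}
and $\sigma_y$ is the Pauli matrix. Our assumptions give $\lambda(q)>0$ and $\rho_0w_0=O(\epsilon K_b)q_0$. For $p=0$ the matrix (\ref{H}) is nonnegative, and its only null vectors are the helices of wave number $q$. This settles case (c). In cases (a) and (b) we must show that it is positive for $p\ne0$.

Let first $|k|$ lie outside $[q_0/2,4q_0]$. Since $K_b>2$,
\[
K_b(|k|-q_0)^2-k^2\ge(k^2+q_0^2)/10~.
\]
Also $p^2W\ge-C_0^2k^2-\rho_0^2w_0^2$. For small $\epsilon_*$ these two bounds give positivity.

Let now $q_0/2\le|k|\le4q_0$. The first term in Eq.~(\ref{H}) is nonnegative, and $M=2K_bq_0|k|>k^2$. Further, $W\ge{\rm diag}(W_1,W_2)$ with
\[
W_1=\min(K_s,1)-\zeta~,\qquad W_2=K_t-\zeta-\frac{k^2}{k^2+p^2}~,\qquad 0\le\zeta=O(\epsilon K_b)~.
\]
Since $W_1>0$, it is enough to check the determinant condition
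\begin{equation}
M(W_1+W_2)+p^2W_1W_2>0~.
\label{det}
\end{equation}
In case (a), $W_1+W_2\ge p^2/(k^2+p^2)$ and $W_1W_2>-k^2/(k^2+p^2)$, so Eq.~(\ref{det}) follows from $M>k^2$. In case (b), $K_tp^2\ge16q_0^2\ge k^2$, and so $W_2\ge K_t^2/(1+K_t)-\zeta>0$.

Some such restriction is needed for this step. For $\epsilon=0$, $k=q$ and small $p$, the growth rate is
\[
\lambda(q)+\tfrac12(1-K_s-K_t)p^2+O(p^4)~.
\]
If $K_s+K_t<1$, the fastest mode in a wide cell is oblique to the flow, and the planar geometry misses it.

\subsection{Opening of the helix}

From Eq.~(\ref{E0}),
\begin{equation}
E_0'(c)=qc\left[\kappa_0q+3wc-2(K_b-K_t-2)qc^2\right].
\end{equation}
The bracket is concave in $c$. It equals $\kappa_0q$ at $c=0$, and $3w_0-K_bq\ge K_bq/2$ at $c=1$. Thus $E_0'\ge K_bq^2c/(2K_t+2)$ for $0\le c\le1$.

Here $R=1+|w|/q=O(K_b)$, so that $E'-E_0'=O(\epsilon K_b^2)q^2$. Hence $E'>0$ once $c$ exceeds a constant times $\epsilon K_b$. By Eq.~(\ref{small}) this range overlaps the interval $|c|\le\beta/R$, in which $E$ is strictly convex. It follows that $E'>0$ for all $c_*<c\le1$.

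By Eq.~(\ref{ode}), every helix of small nonzero amplitude opens monotonically and tends to $c=c_*$. Equation (\ref{cstar}) and $j=w+(1-C)c_*q$ give the values (\ref{end}).

Without the anomaly the result is different. Put $\rho_0=C_0=0$ and $q=q_0$, keeping Eq.~(\ref{large}). Then
\[
E'/q^2=2K_b-(1-c)+K_b(c-2c^3)-2K_tcs^2\ge K_b-K_t-2>0
\]
for all $c$. The helix passes the equator and closes at $\lv=-\zv$. This leaves a slower uniform flow, which in a long cell is unstable in its turn.

\subsection{General perturbation}

We work in the Sobolev space $H^3$, where Eq.~(\ref{dyn}) defines a smooth local semiflow (see the Appendix). The final helices form a circle, labelled by the constant in $\alpha$. By Sec.~\ref{criterion} the second variation is positive except along this circle. The circle therefore attracts a neighbourhood of itself, and its basin is open. We have just shown that the basin contains all helices of wave number $q$ and small nonzero amplitude.

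We now use the bootstrap familiar from nonlinear instability theory \cite{GS}. Let ${\cal T}$ be the evolution over unit time. Near zero,
\[
{\cal T}({\bf a})=e^{-{\cal H}}{\bf a}+O(\|{\bf a}\|^2)~,\qquad \|e^{-{\cal H}}\|=\Lambda=e^{\lambda(q)}>1~.
\]
In the variable ${\bf a}$ the helices of wave number $q$ form a plane, which ${\cal T}$ preserves. Let $\Pi$ be the projection on it. The spectrum is discrete and all other modes are slower, so $\|e^{-{\cal H}}(1-\Pi)\|=\nu\Lambda$ with $\nu<1$.

Normalize $\|{\bf a}_0\|=1$ and compare
\[
{\bf x}_n={\cal T}^n(\xi{\bf a}_0)~,\qquad {\bf y}_n={\cal T}^n(\xi\Pi{\bf a}_0)~.
\]
Fix a small $r$, and let $N$ be the last $n$ with $\xi\Lambda^n\le r$. At each step the nonlinear term changes the bound on the norm by a factor $1+O(\xi\Lambda^n)$, and $\sum_{n\le N}\xi\Lambda^n=O(r)$. By induction, for $n\le N$,
\[
\|{\bf x}_n\|,\ \|{\bf y}_n\|\le2\xi\Lambda^n~,\qquad \|{\bf y}_n\|\ge\tfrac12\xi\Lambda^n\|\Pi{\bf a}_0\|~.
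\]
The difference $d_n=\|{\bf x}_n-{\bf y}_n\|/\xi\Lambda^n$ then obeys
\[
d_n\le\nu^n+B\sum_{m<n}\xi\Lambda^md_m~,
\]
with $B$ independent of $\xi$. The discrete Gronwall inequality gives
\begin{equation}
d_N\le\nu^N+B'\sum_{m<N}\Lambda^{m-N}\nu^m\ \longrightarrow\ 0\qquad(\xi\to0)~.
\end{equation}
The point ${\bf y}_N$ lies in the compact set of helices with norm between $r\|\Pi{\bf a}_0\|/2\Lambda$ and $2r$. This set is inside the open basin, and $\|{\bf x}_N-{\bf y}_N\|\le rd_N\to0$. Hence ${\bf x}_N$ is in the basin for small $\xi$, which completes the proof.

\section{DISCUSSION}

In a relativistic plasma the instability ends when the chiral chemical potential has been used up. In $^3$He-A there is another way to make $\mu_R=-p_F\lv\cdot{\bf w}$ vanish: the nodes can turn perpendicular to the flow. The final ``hypermagnetic field'' is force-free, $\nabla\times{\bf A}\simeq q{\bf A}$, and its transverse vector potential has the largest possible amplitude, $p_F$. This bound on ${\bf A}$ is a property of the liquid beyond the relativistic corner.

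Two quantum effects keep the texture in this state. The anomaly removes the torque exerted by the flow, because the momentum transfer (\ref{ABJ}) contains the factor $\hat l_z$. The vacuum polarization makes $K_b$ large, and so prevents the twist from unwinding through a tilt.

There is no conflict with the collapse seen in Helsinki \cite{Ruutu}, at $T$ of order $T_c$ and in a vessel with walls. Our model has no walls and no external field. With $m^*/m_3$ between 3 and 6, the condition (\ref{large}) requires temperatures far below those of the experiment, where the bulk A phase is not the equilibrium phase in zero field. A weakly interacting chiral $p$-wave gas would be more favourable. The use of a constant $K_b$ also requires a slow flow, so that the temperature remains the infrared cut-off of the logarithm.

Two dynamical questions remain open. The first is the fate of the oblique modes in a wide cell with $K_s+K_t<1$. There the twist is still stable, and its basin still contains states arbitrarily close to the uniform flow, but we have not shown that it is the generic outcome. The second is the evolution from noise of finite amplitude in a very large cell, where many modes saturate together. For this case we have the bound (\ref{floor}) only for planar textures at $\epsilon=0$. The existence and stability of the persistent currents do not depend on either question.

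\appendix

\section{Evolution problem}

After $\varphi$ is found from its elliptic equation, Eq.~(\ref{dyn}) takes the quasilinear form
\[
\partial_t{\bf a}+{\cal A}({\bf a}){\bf a}={\cal R}({\bf a})~.
\]
The operator ${\cal A}({\bf a})$ collects the second derivatives, including those which enter through $\varphi$. In three dimensions $H^2$ is an algebra. Hence ${\cal A}({\bf a}):H^4\to H^2$ and ${\cal R}({\bf a})\in H^2$ depend smoothly on ${\bf a}\in H^3$.

For $C=C_0$ the density $f$ is positive definite in $({\bf v},\sigma,\tau,{\bf b})$. Subtracting a small multiple of the divergence (\ref{null}) makes it positive definite in $({\bf v},\nabla\lv)$. Freeze the coefficients of its quadratic part in the gradients and minimize over $\varphi$. This defines a self-adjoint elliptic operator, which differs from ${\cal A}({\bf a})$ by terms bounded from $H^3$ to $H^2$. Thus $-{\cal A}({\bf a})$ generates an analytic semigroup in the Hilbert space $H^2$ and has maximal $L^2$ regularity. The standard theory (Ref.~\cite{PS}, Ch.~5) gives a local semiflow in $H^3$, which is smooth in the initial data.

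For attraction we use Theorem 2.1 of Ref.~\cite{PSZ}. It applies to an equation of this form near a manifold of equilibria, if zero is a semisimple eigenvalue of the linearization, its eigenspace is the tangent space of the manifold, and the rest of the spectrum is strictly stable. Solutions starting nearby then exist for all times and converge exponentially to a point of the manifold. In our case the linearization is given by the second variation of $F$. It is self-adjoint in a weighted $L^2$ space and has compact resolvent, so Sec.~\ref{criterion} supplies these hypotheses.

Finally, consider a planar solution with $\epsilon=0$ and $\hat l_z>0$. Let $\|\cdot\|$ now be the $L^2$ norm. The decrease of the energy bounds $j$, $\|\partial_z\lv\|$ and $\int\|\partial_t\lv\|^2dt$. Interpolation gives $\sup|\partial_z\lv|^2\le B(1+\|\partial_z^2\lv\|)$, and the equation of motion then gives $\|\partial_z^2\lv\|\le B(1+\|\partial_t\lv\|)$. Since the motion is a gradient flow,
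\[
\tfrac12\frac{d}{dt}\|\partial_t\lv\|^2=-\delta^2F(\partial_t\lv,\partial_t\lv)\le B\left(1+\sup|\partial_z\lv|^2\right)\|\partial_t\lv\|^2~.
\]
The coefficient on the right is integrable over finite time intervals. By Gronwall's inequality $\|\partial_t\lv\|$, and with it the $H^2$ norm of $\lv$, stays bounded on such intervals. In one dimension this suffices to continue the smooth solution.

\begin{thebibliography}{99}

\bibitem{Volovik} G.E. Volovik, ``Axial anomaly in $^3$He-A: Simulation of baryogenesis and generation of primordial magnetic fields in Manchester and Helsinki'', Physica B {\bf 255}, 86 (1998), cond-mat/9802091.

\bibitem{KVV} M. Krusius, T. Vachaspati and G.E. Volovik, ``Flow instability in $^3$He-A as analog of generation of hypermagnetic field in early Universe'', cond-mat/9802005.

\bibitem{BHM} P. Bhattacharyya, T.-L. Ho and N.D. Mermin, Phys. Rev. Lett. {\bf 39}, 1290 (1977).

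\bibitem{CrossLiu} M.C. Cross and M. Liu, ``Stability of the aligned state of $^3$He-A in a superflow'', J. Phys. C {\bf 11}, 1795 (1978).

\bibitem{JS} M. Joyce and M. Shaposhnikov, Phys. Rev. Lett. {\bf 79}, 1193 (1997).

\bibitem{Ruutu} V.M.H. Ruutu, J. Kopu, M. Krusius, \"U. Parts, B. Pla\c{c}ais, E.V. Thuneberg and W. Xu, Phys. Rev. Lett. {\bf 79}, 5058 (1997).

\bibitem{BFR} A. Boyarsky, J. Fr\"ohlich and O. Ruchayskiy, Phys. Rev. Lett. {\bf 108}, 031301 (2012).

\bibitem{HKY} Y. Hirono, D.E. Kharzeev and Y. Yin, ``Self-similar inverse cascade of magnetic helicity driven by the chiral anomaly'', Phys. Rev. D {\bf 92}, 125031 (2015).

\bibitem{KLM} H. Kleinert, Y.R. Lin-Liu and K. Maki, ``Existence of helical texture around superflow in $^3$He-A'', J. Phys. Colloques {\bf 39}, C6-59 (1978).

\bibitem{Fetter} A.L. Fetter, Phys. Rev. B {\bf 20}, 303 (1979).

\bibitem{LVM} Y.R. Lin-Liu, D. Vollhardt and K. Maki, Phys. Rev. B {\bf 20}, 159 (1979).

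\bibitem{FW} A.L. Fetter and M.R. Williams, Phys. Rev. Lett. {\bf 43}, 1601 (1979); Phys. Rev. B {\bf 23}, 2186 (1981).

\bibitem{HookHall} J.R. Hook and H.E. Hall, J. Phys. C {\bf 12}, 783 (1979).

\bibitem{KHT} J. Kopu, R. H\"anninen and E.V. Thuneberg, ``One-dimensional textures and critical velocity in superfluid $^3$He-A'', Phys. Rev. B {\bf 62}, 12374 (2000), cond-mat/0003210.

\bibitem{Cross} M.C. Cross, J. Low Temp. Phys. {\bf 21}, 525 (1975).

\bibitem{VW} D. Vollhardt and P. W\"olfle, {\em The Superfluid Phases of Helium 3} (Taylor and Francis, London, 1990).

\bibitem{MH} N.D. Mermin and T.-L. Ho, Phys. Rev. Lett. {\bf 36}, 594 (1976).

\bibitem{AT} P.W. Anderson and G. Toulouse, Phys. Rev. Lett. {\bf 38}, 508 (1977).

\bibitem{CA} M.C. Cross and P.W. Anderson, in {\em Proceedings of the 14th International Conference on Low Temperature Physics}, Vol.~1 (North-Holland, Amsterdam, 1975), p.~29.

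\bibitem{Bevan} T.D.C. Bevan, A.J. Manninen, J.B. Cook, J.R. Hook, H.E. Hall, T. Vachaspati and G.E. Volovik, Nature {\bf 386}, 689 (1997).

\bibitem{GH} M. Giaquinta and S. Hildebrandt, {\em Calculus of Variations I} (Springer, Berlin, 1996).

\bibitem{Leslie} F.M. Leslie, Mol. Cryst. Liq. Cryst. {\bf 12}, 57 (1970).

\bibitem{Thurston} R.N. Thurston, ``Stability of nematic liquid crystal configurations'', J. Phys. France {\bf 42}, 419 (1981).

\bibitem{GS} Y. Guo and W.A. Strauss, Comm. Pure Appl. Math. {\bf 48}, 861 (1995).

\bibitem{PS} J. Pr\"uss and G. Simonett, {\em Moving Interfaces and Quasilinear Parabolic Evolution Equations} (Birkh\"auser, 2016).

\bibitem{PSZ} J. Pr\"uss, G. Simonett and R. Zacher, ``On convergence of solutions to equilibria for quasilinear parabolic problems'', J. Differential Equations {\bf 246}, 3902 (2009).

\end{thebibliography}
\end{document}
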